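\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\title{\bf The band edges of covering trees are the nonzero real algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of the universal cover of a finite graph consists of finitely many bands and points. The endpoints of the bands are known to be algebraic numbers. We determine which numbers occur: they are exactly the nonzero real algebraic integers. In particular, the spectral radius of a covering tree is always an algebraic integer.

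Integrality is shown to follow from the behavior of the polynomial equations for the Green function at $p$-adically large energies. The same argument bounds all Galois conjugates of a band edge by three times the maximum degree, which is optimal up to a factor of three. For the converse we use operations on rooted forests to prescribe the values of a resolvent at all conjugates of an algebraic integer at once. Any finite set of nonzero real algebraic integers can in this way be placed among the band edges of a single covering tree.
\end{abstract}

\section{Introduction}

We determine the real numbers at which a spectral band of the universal cover of a finite graph can begin or end. These numbers also govern large finite graphs. The spectral radius $\rho(T)$ of the covering tree $T$ takes the place of $2\sqrt{d-1}$ in the Alon--Boppana bound and in the definition of an irregular Ramanujan graph \cite{LN}. The new eigenvalues of large random lifts accumulate exactly on the spectrum of $T$ \cite{BC}.

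A small example shows what to expect. Remove one edge from the complete graph $K_4$. The universal cover of the resulting graph has
\[
\rho(T)=\sqrt{1+2\sqrt7},\qquad\text{a root of}\quad x^4-2x^2-27
\]
(see Section \ref{sec:applications}). This polynomial is monic, and two of its roots are not real. For an eigenvalue of a finite graph the first property is automatic and the second is impossible. For an infinite tree the first property can fail. The tree made of three half-lines joined at a vertex has integer moments and an algebraic Green function, but its spectral radius is $3/\sqrt2$. We show that for covering trees the first property always holds, and that it is the only restriction on a nonzero band edge.

\subsection{Band edges: definition and main result}

Base graphs are finite, connected and simple, with at least one edge. Simplicity costs nothing, since every finite multigraph has a finite simple cover. We write $A_T$ for the adjacency operator on $\ell^2(T)$. Its spectrum is a finite union of points and closed intervals \cite{Su,ABS}, a fact that we recover in Section \ref{sec:integrality}.

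\begin{definition}[Band edge]
A \emph{band} of $T$ is a connected component of $\spec(A_T)$ with more than one point. A \emph{band edge} is an endpoint of a band.
\end{definition}

\begin{theorem}\label{th:main}
A real number is a band edge of the universal cover of some finite graph if and only if it is a nonzero algebraic integer.
\end{theorem}

The corresponding question for finite graphs was raised by Hoffman \cite{Ho}. Estes \cite{Es} proved that their eigenvalues are exactly the totally real algebraic integers, and Salez \cite{Sa} proved that finite trees already give all of them. Covering trees have no new eigenvalues to offer, because each of their eigenvalues is an eigenvalue of a finite tree \cite{Ao,BGM}.

Much less was known about the edges of the continuous spectrum. The Green function of a covering tree is algebraic, and the band edges are algebraic numbers; see Aomoto \cite{Ao}, Nagnibeda and Woess \cite{NW}, Avni, Breuer and Simon \cite{ABS}, and Garza-Vargas and Kulkarni \cite{GK}. Watanabe \cite{Wa} has recently studied the sheets and branch points of the associated complex curve. To our knowledge neither direction of Theorem \ref{th:main} was known, although we have not seen the question posed explicitly in this form. We do not characterize the numbers that occur as the spectral radius. For that edge we prove integrality and a bound on the conjugates that is sharp up to a constant.

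\subsection{Outline}

Section \ref{sec:equations} recalls the polynomial equations for the Green function. Integrality is proved in Section \ref{sec:integrality}. Section \ref{sec:forests} describes values that can be prescribed for the resolvent of a finite forest, and Section \ref{sec:critical} gives a family of periodic operators with an explicit spectral edge. These are combined in Section \ref{sec:realization}, which completes the proof of Theorem \ref{th:main}. Applications are given in Section \ref{sec:applications} and open problems in Section \ref{sec:open}.

\section{Polynomial representation of the Green function}\label{sec:equations}

It is no harder to allow weights. Let $G$ have vertex set $\mathcal V$ and edge set $\mathcal E$, and let real numbers $a_e\ne0$ and $b_v$ be given for $e\in\mathcal E$ and $v\in\mathcal V$. The \emph{periodic Jacobi matrix} $J$ on the universal cover $T$ has entry $a_e$ on each lift of $e$ and diagonal entry $b_v$ at each lift of $v$. The choice $a_e=1$, $b_v=0$ gives $A_T$.

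For $\Imag z>0$ let $R=(z-J)^{-1}$. If $\tilde u\tilde v$ is a lift of the edge $e=uv$, put
\[
g_v(z)=R(\tilde v,\tilde v),\qquad s_e(z)=a_eR(\tilde u,\tilde v).
\]
These do not depend on the lift. We have $g_v(z)=\int(z-x)^{-1}\,d\mu_v(x)$, where $\mu_v$ is the spectral measure of $J$ at $\tilde v$, and $\spec(J)$ is the union of the supports of the finitely many measures $\mu_v$. The following equations go back to Aomoto \cite{Ao}.

\begin{proposition}\label{prop:equations}
For $\Imag z>0$ the numbers $g_v(z)$ and $s_e(z)$ satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
(z-b_v)\,g_v&=1+\sum_{e\ni v}s_e &&(v\in\mathcal V),\\
s_e(1+s_e)&=a_e^2\,g_ug_v &&(e=uv\in\mathcal E).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The first equation is a diagonal entry of $(z-J)R=I$. For the second, delete $\tilde u\tilde v$ from $T$. Let $m_u,m_v\neq0$ be the diagonal resolvent entries of the two resulting trees at $\tilde u$ and $\tilde v$. The block of $R$ indexed by $\tilde u,\tilde v$ is the inverse of
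\[
\begin{pmatrix}1/m_u&-a_e\\-a_e&1/m_v\end{pmatrix}.
\]
If $\delta$ is the determinant of this matrix, then $s_e=a_e^2/\delta$ and $g_ug_v=(\delta+a_e^2)/\delta^2$. The equation follows.
\end{proof}

For fixed $z$, (\ref{eq:system}) is a square system of $|\mathcal V|$ linear and $|\mathcal E|$ quadratic equations. We count its solutions with the following form of B\'ezout's theorem.

\begin{proposition}[{\cite[Theorem 1]{He}}]\label{prop:bezout}
The common zero set in $\C^n$ of polynomials of degrees $d_1,\dots,d_r\geq1$ has at most $d_1\cdots d_r$ irreducible components.
\end{proposition}

\section{Regular energies and integrality}\label{sec:integrality}

A solution of (\ref{eq:system}) is \emph{nondegenerate} if the Jacobian matrix with respect to $(g,s)$ is invertible there. Such a solution is isolated.

\begin{definition}[Regular energy]
A number $z\in\C$ is \emph{regular} if (\ref{eq:system}) has $2^{|\mathcal E|}$ distinct nondegenerate solutions at $z$.
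\end{definition}

It is standard to look for the endpoints of the support of a measure among the singular points of a polynomial equation for its Stieltjes transform; see, for example, \cite[Section 7]{RE}. We need this principle in the following form.

\begin{lemma}\label{lem:regular}
A regular real number is not a boundary point of $\spec(J)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\R$ be regular. By the implicit function theorem its $2^{|\mathcal E|}$ solutions extend to holomorphic solutions on a disc centered at $\lambda$. On a small enough disc they remain distinct and nondegenerate. By Proposition \ref{prop:bezout} there are no other solutions over this disc. The upper half-disc is connected, so on it the solution of Proposition \ref{prop:equations} coincides with one of these branches.

Each $g_v$ therefore extends holomorphically across an open interval $I\ni\lambda$. By Stieltjes inversion, $\mu_v$ has a real-analytic density on $I$. Its support either contains $I$ or misses $I$, and the same is then true of $\spec(J)$.
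\end{proof}

\subsection{Solutions at large energy}

The power series
\[
\gamma(y)=\tfrac12\bigl(\sqrt{1+4y}-1\bigr)=y-y^2+2y^3-5y^4+\cdots
\]
has integer coefficients, and the roots of $s(1+s)=y$ are $\gamma(y)$ and $-1-\gamma(y)$. Because the coefficients are integers, the description of all solutions of (\ref{eq:system}) near $z=\infty$ remains valid at every prime.

\begin{lemma}\label{lem:large}
Let $k$ be a field of characteristic zero, complete for an absolute value $|\cdot|$, and let $z,a_e^2,b_v\in k$. Assume one of the following.
\begin{enumerate}
\item The absolute value is non-archimedean, $|a_e^2|\le1$, $|b_v|\le1$ and $|z|>1$.
\item $k=\C$, $a_e=1$, $b_v=0$ and $|z|\ge3\Delta$, where $\Delta$ is the maximum degree of $G$.
\end{enumerate}
Then (\ref{eq:system}) has $2^{|\mathcal E|}$ distinct nondegenerate solutions in $k$.
\end{lemma}

\begin{proof}
For $L\subseteq\mathcal E$ define
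\[
s_e^L(g)=\begin{cases}\gamma(a_e^2g_ug_v),&e=uv\notin L,\\ -1-\gamma(a_e^2g_ug_v),&e=uv\in L,\end{cases}
\qquad
\Phi_L(g)_v=\frac{1+\sum_{e\ni v}s^L_e(g)}{z-b_v}.
\]
A fixed point $g$ of $\Phi_L$ gives the solution $(g,s^L(g))$. We use the maximum norm on $k^{\mathcal V}$.

In the first case let $\varrho=1/|z|<1$. For $|y|,|y'|\le\varrho^2$ we have $|\gamma(y)|\le\varrho^2$, $|\gamma'(y)|\le1$ and $|\gamma(y)-\gamma(y')|\le|y-y'|$. Also $|z-b_v|=|z|$. Hence $\Phi_L$ maps the ball $\|g\|\le\varrho$ to itself. Its Lipschitz constant and the norm of its derivative there are at most $\varrho^2$.

In the second case use the ball $\|g\|\le2/5$. For $|y|\le4/25$ we have $|\gamma(y)|\le1/5$ and $|\gamma'(y)|\le5/3$. Therefore
\[
\|\Phi_L(g)\|\le\frac{\Delta+\Delta/5}{3\Delta}=\frac25,\qquad
\|D\Phi_L(g)\|\le\frac{\Delta\cdot\frac53\cdot\frac45}{3\Delta}=\frac49 .
\]

In both cases $\Phi_L$ is a contraction and has a fixed point. The resulting solution determines $L$, since $|s_e|<|1+s_e|$ exactly when $e\notin L$. The derivative of the edge equations with respect to $s$ is diagonal, with entries $1+2s_e=\pm(1+2\gamma)\ne0$. The Schur complement of this block in the Jacobian is $\operatorname{diag}(z-b_v)(I-D\Phi_L)$, which is invertible.
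\end{proof}

\subsection{The integrality theorem}

\begin{theorem}\label{th:integral}
Suppose that all $a_e^2$ and $b_v$ are algebraic integers. Then $\spec(J)$ has finitely many boundary points, and each is an algebraic integer. If $J=A_T$, then every Galois conjugate of a boundary point has modulus less than $3\Delta$.
\end{theorem}

\begin{proof}
Suppose that $\lambda\in\C$ is not an algebraic integer. Let $F$ be the number field generated by the $a_e^2$ and $b_v$. The field $F(\lambda)$ has a non-archimedean absolute value with $|\lambda|>1$ and $|a_e^2|,|b_v|\le1$. Indeed, if $\lambda$ is algebraic we take a prime at which it has a pole. If it is transcendental we take the absolute value given by the degree in $\lambda$.

Lemma \ref{lem:large} gives $2^{|\mathcal E|}$ nondegenerate solutions in the completion. They are isolated points of a variety defined over $F(\lambda)$, so their coordinates are algebraic over $F(\lambda)$. The field that they generate embeds in $\C$ over $F(\lambda)$. Hence $\lambda$ is regular.

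By Chevalley's theorem the non-regular numbers form a constructible subset of $\C$. This set consists of algebraic integers, so it is not cofinite, and therefore it is finite. By Lemma \ref{lem:regular} it contains the boundary of $\spec(J)$.

For $J=A_T$ the system (\ref{eq:system}) has integer coefficients, so automorphisms of $\C$ permute the non-regular numbers. By the second case of Lemma \ref{lem:large}, all of them have modulus less than $3\Delta$.
\end{proof}

\section{Operations on rooted forests}\label{sec:forests}

In this section $\Omega$ is a nonempty finite set of nonzero algebraic integers, closed under Galois conjugation and under $\omega\mapsto-\omega$. The polynomial $P(z)=\prod_{\omega\in\Omega}(z-\omega)$ is monic and even, with integer coefficients. We regard
\[
\cO=\Z[z]/(P)\ \subset\ K=\Q[z]/(P)
\]
as rings of functions on $\Omega$, with $z$ the identity function. An element of $K$ is invertible exactly when it has no zero on $\Omega$.

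Let $V\subset K$ be the space of odd functions. The lattice $\cO^-=\cO\cap V$ has basis $z,z^3,\dots,z^{|\Omega|-1}$. The space $V$ is dense in
\[
V_\R=V\otimes\R=\{f:\Omega\to\C\ :\ f(-\omega)=-f(\omega),\ f(\bar\omega)=\overline{f(\omega)}\}.
\]
We single out the element $\iota(\omega)=-i\sgn(\Imag\omega)$ of $V_\R$, which vanishes at the real points.

\subsection{Realizable functions}

A \emph{rooted forest} $F$ is a finite forest, possibly empty, with one root in each component. Put
\[
x_F(z)=\sum_{\text{roots }o}(z-A_F)^{-1}(o,o).
\]
This rational function is odd, because $F$ is bipartite. It is nonincreasing on every real interval that contains no eigenvalue of $F$.

\begin{definition}[Realizable function]
An element of $V$ is \emph{realizable} if it is the restriction to $\Omega$ of $x_F$ for some rooted forest $F$ with no eigenvalue in $\Omega$. We write $X$ for the set of realizable elements and $\Gamma=X-X$ for the group that they generate.
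\end{definition}

\begin{proposition}\label{prop:operations}
The set $X$ contains $0$ and is closed under addition. If $x\in X$ and $z-x$ has no zero on $\Omega$, then $1/(z-x)\in X$.
\end{proposition}

\begin{proof}
The empty forest gives $0$, and disjoint union gives addition. If $F'$ is obtained by joining the roots of $F$ to a new root, then
\[
\det(z-A_{F'})=(z-x_F)\det(z-A_F),\qquad x_{F'}=\frac1{z-x_F}.\qedhere
\]
\end{proof}

The idea of studying the closure of $\{0\}$ under these two operations inside a number field is due to Salez \cite{Sa}, who treated the totally real case. If $\Omega$ has non-real points there is an obstruction, since $x_F$ maps the upper half-plane into the closed lower half-plane. We show that it does not affect functions close to the direction $\iota$.

\begin{theorem}\label{th:forest}
There is an $\varepsilon>0$, depending only on $\Omega$, with the following property. Suppose that $x\in V$ has no zero on $\Omega$, and that for some $R>0$
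\[
|x(\omega)/R-\iota(\omega)|<\varepsilon\qquad\text{for all non-real }\omega\in\Omega .
\]
Then $x$ is realizable.
\end{theorem}

The proof takes up the rest of the section.

\subsection{The cone of realizable functions}

Let $\cC$ be the interior of the convex cone generated by $X$ in $V_\R$.

\begin{lemma}\label{lem:cone}
There is a $\delta>0$ such that $\cC$ contains every $f\in V_\R$ with $|f(\omega)-\iota(\omega)|<\delta$ at all non-real $\omega\in\Omega$.
\end{lemma}

\begin{proof}
For large positive integers $a$ and $b$, Proposition \ref{prop:operations} shows in turn that $X$ contains
\[
\frac az,\qquad \frac{z}{z^2-a},\qquad \frac{1}{z-bz/(z^2-a)}=\frac{z^2-a}{z(z^2-a-b)} .
\]
Let $a,b\to\infty$ with $a/(a+b)$ convergent. This shows that the closure $\overline X$ contains $q/z$ for $0\le q\le1$, and hence, by addition, for all $q\ge0$. Applying the second operation once more, we obtain
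\[
\varphi_\tau:=\frac{z}{z^2-\tau^2}\in\overline X\qquad(\tau\in\R\setminus\Omega).
\]

Every real linear functional on $V_\R$ has the form $\ell(f)=\sum_\omega c_\omega f(\omega)$ with $c\in V_\R$. Suppose that $\ell\neq0$ is nonnegative on $X$. Since $c$ is odd,
\[
\ell(\varphi_\tau)=\sum_{\omega\in\Omega}\frac{c_\omega}{\omega-\tau}.
\]
This is a nonzero rational function of $\tau$, and it is nonnegative on $\R\setminus\Omega$. It cannot have a simple real pole, so $c_\omega=0$ for all real $\omega$. For non-real $\omega$ we have $\int_\R\varphi_\tau(\omega)\,d\tau=\pi\iota(\omega)$. Therefore
\[
\pi\,\ell(\iota)=\int_\R\ell(\varphi_\tau)\,d\tau>0 .
\]

By compactness there is a $\delta>0$ with $\ell(\iota)\ge\delta\sum_\omega|c_\omega|$ for all such $\ell$. Every $f$ as in the statement then has $\ell(f)\ge0$ for all such $\ell$, so it lies in the closed convex cone generated by $X$. These $f$ form an open set. A convex set in $V_\R$ has the same interior as its closure, so they lie in $\cC$.
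\end{proof}

In particular $\cC$ is nonempty, and $X$ spans $V$ over $\Q$. The next lemma is a standard fact about additive semigroups.

\begin{lemma}\label{lem:absorb}
Let $\Lambda\subseteq\Gamma$ be a finitely generated subgroup, and let $c\in\cC$ and $a\in V_\R$. For all sufficiently large $n$, if $a+nc\in\Lambda$ then $a+nc\in X$.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_r\in X$ that generate a group $\Lambda'\supseteq\Lambda$ and span a cone with $c$ in its interior. Let $M\subseteq X$ be the monoid that they generate. Being a finitely generated subgroup of $V$, the group $\Lambda'$ is discrete in $V_\R$. Hence
\[
B=\Lambda'\cap\Bigl\{\sum_i\theta_ix_i:0\le\theta_i<1\Bigr\}
\]
is finite, and a large multiple $y_0$ of $\sum_ix_i$ satisfies $y_0+B\subseteq M$.

For large $n$ we can write $a+nc-y_0=\sum_i\alpha_ix_i$ with $\alpha_i\ge0$. If $a+nc\in\Lambda'$, this sum lies in $\sum_i\lfloor\alpha_i\rfloor x_i+B$. Thus $a+nc\in M$.
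\end{proof}

\subsection{The group of realizable functions}

The next lemma is where we need the elements of $\Omega$ to be algebraic \emph{integers}.

\begin{lemma}\label{lem:identity}
The identity function $z$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Since $X$ spans $V$, there is an integer $d\ge1$ with $d\cO^-\subseteq\Gamma$. Let $\Z_{(d)}$ be the ring of rational numbers with denominator prime to $d$. Let $\cC^*$ be the nonempty open cone formed by the elements of $\cC$ that have no zero on $\Omega$.

\emph{Step 1: denominators prime to $d$.}
Take $c\in\cC^*\cap(-z+d\cO^-)$. For $n\equiv1\pmod d$ we have $z+nc\in d\cO^-$. By Lemma \ref{lem:absorb}, $z+nc\in X$ for all large such $n$. Hence
\[
\frac1{z-(z+nc)}=-\frac1{nc}\in X .
\]
Every positive integer prime to $d$ divides some such $n$, so $\Gamma\supseteq\Z_{(d)}\cdot(1/c)$.

The positive multiples of these $c$ are dense in $\cC^*$. Inversion is a homeomorphism on the nowhere vanishing elements of $V_\R$, so the elements $1/c$ span $V$. Thus $\Gamma$ contains a $\Z_{(d)}$-module that spans $V$. It follows that for some positive power $D$ of $d$,
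\begin{equation}\label{eq:local}
D\,\Z_{(d)}\cO^-\subseteq\Gamma .
\end{equation}

\emph{Step 2: a long path.}
Let $x_0$ be a large integer multiple of an element of $\cC^*\cap d\cO^-$. Then $x_0\in X$ by Lemma \ref{lem:absorb}, and $w=z-x_0\in\cO^-$ satisfies $|w|\ge2$ on $\Omega$. Define $U_j\in\cO$ by
\[
U_{-1}=0,\qquad U_0=1,\qquad U_{j+1}=wU_j-U_{j-1}.
\]
For $j\ge0$, $U_j$ is a Chebyshev polynomial in $w$ whose roots lie in $(-2,2)$, so it has no zero on $\Omega$. The quotients $y_j=U_{j-1}/U_j$ satisfy $y_0=0$ and $y_{j+1}=1/(z-x_0-y_j)$. Hence they all belong to $X$.

The recursion is given by the matrix $\bigl(\begin{smallmatrix}w&-1\\1&0\end{smallmatrix}\bigr)\in SL_2(\cO)$, and the ring $\cO/D\cO$ is finite. So for some $h\ge2$ we have $U_h\equiv1$ and $U_{h-1}\equiv0$ modulo $D\cO$. It follows that $U_{h-2}\equiv-1$. The determinant of multiplication by $U_{h-2}$ on $\cO$ is then prime to $d$, so $1/U_{h-2}\in\Z_{(d)}\cO$. Therefore the odd function
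\[
y_{h-2}-w=-U_{h-1}/U_{h-2}
\]
lies in $D\,\Z_{(d)}\cO^-$. By (\ref{eq:local}) we get $w\in\Gamma$, and so $z=w+x_0\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forest}]
The map $\zeta\mapsto-1/\zeta$ fixes $\pm i$. So we can choose $\varepsilon$ such that the hypothesis gives $|-R/x-\iota|<\delta$ at the non-real points. By Lemma \ref{lem:cone}, $c=-1/x$ lies in $\cC$. Some positive integer multiple $n_1c$ lies in $\Gamma$.

By Lemma \ref{lem:identity} we may apply Lemma \ref{lem:absorb} to the group generated by $z$ and $n_1c$. This gives $z+nc\in X$ for a large multiple $n$ of $n_1$. Then $x/n=1/(z-(z+nc))$ belongs to $X$, and so does the sum of $n$ copies of it.
\end{proof}

\section{A family of critical operators}\label{sec:critical}

We next need a periodic operator whose spectral edge is given by an explicit rational curve. Let $N\ge2$ be even and put $n=N-1$. Let $H_N$ be the complete bipartite graph $K_{N,N}$ with a perfect matching added on one side. Call the vertices of that side, and their lifts, \emph{matched}. Let $S_N$ be the universal cover of $H_N$.

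For a point $(m,\theta)$ of the conic
\begin{equation}\label{eq:conic}
Nm^2=n(\theta^2-1)
\end{equation}
put
\[
t=\frac1{n\theta},\qquad r=\frac{(1-t)m}{1-m^2},\qquad p=\frac tr .
\]
Then $1/r-p=1/m-m$, so we may define
\begin{equation}\label{eq:potentials}
\alpha=\frac1p+nr,\qquad\beta=\frac1m+Np=\frac1r+np+m .
\end{equation}
Equation (\ref{eq:conic}) is equivalent to
\begin{equation}\label{eq:critical}
np^2r^2(n+Nm^2)=1 .
\end{equation}
Substituting $N(1-m^2)=2n+1-n\theta^2$ gives the closed forms
\begin{equation}\label{eq:closed}
\alpha=\frac{Nm(1+\theta)(n\theta-1)}{\theta\,(2n+1-n\theta^2)},\qquad
\beta=\frac{n(1+\theta)(2-\theta)}{m\,(n\theta-1)} .
\end{equation}

Let $Q$ be the diagonal operator on $\ell^2(S_N)$ equal to $\alpha$ at unmatched vertices and to $\beta$ at matched vertices. In the language of \cite{AFH}, the numbers $p,r,m$ form a ratio system for $Q-A_{S_N}$, and (\ref{eq:critical}) says that the system is critical. Criteria of this kind are well known \cite{NW,AFH}. We prove the one that we use.

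\begin{lemma}\label{lem:critical}
Let $(m,\theta)$ satisfy (\ref{eq:conic}), with $\theta>1$ and $0<|m|<1$ both real. Then $Q-A_{S_N}$ is injective and not invertible. It is nonnegative if $m>0$ and nonpositive if $m<0$.
\end{lemma}

\begin{proof}
Replacing $m$ by $-m$ replaces $Q$ by $-Q$, and $A_{S_N}$ is unitarily equivalent to $-A_{S_N}$ by a diagonal matrix of signs. So assume $m>0$. Then $0<t<1$ and $p,r>0$.

Give a directed edge $a\to b$ the weight $w_{ab}=p$ if it goes from a matched to an unmatched vertex, $w_{ab}=r$ in the opposite direction, and $w_{ab}=m$ if both ends are matched. Equations (\ref{eq:potentials}) say that for every directed edge $a\to b$,
\[
Q(b)=\frac1{w_{ab}}+\sum_{c\sim b,\ c\ne a}w_{bc}.
\]
Fix a root $o$ and direct all edges away from it. Expanding the squares gives, for $f\in\ell^2(S_N)$,
\begin{equation}\label{eq:form}
\langle f,(Q-A_{S_N})f\rangle=c_o|f(o)|^2+\sum_{a\to b}\frac{|f(b)-w_{ab}f(a)|^2}{w_{ab}} .
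\end{equation}
Here $c_o=1/w_{ao}-w_{oa}$ for any neighbor $a$ of $o$. This is positive, because $w_{ao}w_{oa}$ equals $t$ or $m^2$. So the operator is nonnegative. If (\ref{eq:form}) vanishes, then $f(o)=0$ and, going outward, $f=0$. So the operator is injective.

Let $\phi(b)$ be the product of the weights on the path from $o$ to $b$, and let $|b|$ be the length of that path. To the three kinds of directed edges, with weights $p$, $r$ and $m$, assign the positive numbers
\[
h_p=1,\qquad h_r=p^2(n+Nm^2),\qquad h_m=Np^2 .
\]
By (\ref{eq:critical}),
\[
h_p=nr^2h_r,\qquad h_r=np^2h_p+m^2h_m,\qquad h_m=Np^2h_p .
\]
These equations say that the sum of $\phi(b)^2h_{ab}$ over the edges $a\to b$ with $|b|=j$ is the same for all $j\ge1$. Hence $\sum_{|b|=j}\phi(b)^2$ stays between two positive constants.

Now take $f(b)=\phi(b)\chi(|b|)$ with $\chi(j)=\max(0,\min(j,2L-j))$. The right side of (\ref{eq:form}) is $O(L)$, while $\|f\|^2$ is of order $L^3$. Letting $L\to\infty$ shows that the operator is not invertible.
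\end{proof}

\section{Realizing algebraic integers as band edges}\label{sec:realization}

We now attach forests to $H_N$ so that they produce the potentials $\alpha$ and $\beta$ at a given energy. The forests have rational data, so the conic (\ref{eq:conic}) must be satisfied at every conjugate of that energy as well. At the non-real conjugates we use points of the conic where $\alpha$ and $\beta$ are large and nearly imaginary, which is the range covered by Theorem \ref{th:forest}.

\begin{theorem}\label{th:realize}
Let $\Lambda_+$ and $\Lambda_-$ be disjoint finite sets of positive real algebraic integers. There is a finite graph whose universal cover has each element of $\Lambda_+$ as the upper endpoint of a band and each element of $\Lambda_-$ as the lower endpoint of a band.
\end{theorem}

\begin{proof}
We may assume that $\Lambda_+\cup\Lambda_-$ is nonempty. Let $\Omega$ consist of all conjugates of the numbers $\pm\lambda$ with $\lambda\in\Lambda_+\cup\Lambda_-$. Let $\varepsilon$ be given by Theorem \ref{th:forest}.

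\emph{Choice of the potentials.}
With $\kappa=N/n$, the conic (\ref{eq:conic}) is parametrized by
\[
m=\frac{2y}{1-\kappa y^2},\qquad\theta=\frac{1+\kappa y^2}{1-\kappa y^2}.
\]
This makes $\alpha$ and $\beta$ nonconstant odd rational functions of $y$ with rational coefficients. At $y=i$ we have $m=2in/(2n+1)$ and $\theta=-1/(2n+1)$. So (\ref{eq:closed}) gives
\begin{equation}\label{eq:limit}
\frac{\alpha(i)}N\to\frac{3i}2,\qquad\frac{\beta(i)}N\to\frac{4i}3\qquad(N\to\infty).
\end{equation}
At $y=\pm1/4$ and $N\ge4$ we have $\theta>1$ and $0<|m|<1$, and $m$ has the sign of $y$.

Define $y^*\in V_\R$ as follows. At non-real $\omega$ put $y^*(\omega)=-\iota(\omega)$. At $\omega\in\Lambda_-$ put $y^*(\omega)=-1/4$, and at the other positive $\omega$ put $y^*(\omega)=1/4$. The values at negative $\omega$ are determined by oddness. By (\ref{eq:limit}) we can fix an even $N\ge4$ such that, for $y=y^*$,
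\begin{equation}\label{eq:close}
\Bigl|\frac{\omega-\alpha(y(\omega))}{3N/2}-\iota(\omega)\Bigr|<\varepsilon,\qquad
\Bigl|\frac{\omega-\beta(y(\omega))}{4N/3}-\iota(\omega)\Bigr|<\varepsilon
\end{equation}
at all non-real $\omega\in\Omega$.

The inequalities (\ref{eq:close}), and the inequalities for $m$ and $\theta$ at the real points, persist for all $y\in V_\R$ near $y^*$. For each $\omega$, only finitely many values of $y(\omega)$ give $\alpha(y(\omega))=\omega$ or $\beta(y(\omega))=\omega$. Since $V$ is dense in $V_\R$, we can choose $y\in V$ near $y^*$ that avoids these values. Then $z-\alpha(y)$ and $z-\beta(y)$ are elements of $V$ with no zero on $\Omega$.

By Theorem \ref{th:forest} there are rooted forests $F$ and $F'$, with no eigenvalue in $\Omega$, such that
\begin{equation}\label{eq:match}
\omega-x_F(\omega)=\alpha(y(\omega)),\qquad\omega-x_{F'}(\omega)=\beta(y(\omega))\qquad(\omega\in\Omega).
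\end{equation}

\emph{The graph.}
Give every unmatched vertex of $H_N$ its own copy of $F$, and every matched vertex its own copy of $F'$. Join each vertex to all the roots of its copy. The universal cover $T$ of the resulting graph is $S_N$ with forests attached in the same way.

Let $\lambda\in\Lambda_+\cup\Lambda_-$, and let $\xi$ be real and close to $\lambda$. The block of $\xi-A_T$ on the attached forests is a direct sum of copies of two invertible finite matrices. Its Schur complement is
\[
M(\xi)=Q(\xi)-A_{S_N},
\]
where $Q(\xi)$ equals $\xi-x_F(\xi)$ at unmatched vertices and $\xi-x_{F'}(\xi)$ at matched vertices. Thus $\xi-A_T$ is invertible if and only if $M(\xi)$ is, and the same holds for injectivity.

By (\ref{eq:match}), Lemma \ref{lem:critical} applies to $M(\lambda)$. So $\lambda$ belongs to $\spec(A_T)$ and is not an eigenvalue. In particular it is not an isolated point of the spectrum.

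The functions $x_F$ and $x_{F'}$ are nonincreasing near $\lambda$. If $\lambda\in\Lambda_+$, then $M(\lambda)\ge0$, and so $M(\xi)\ge\xi-\lambda>0$ for $\xi$ slightly above $\lambda$. If $\lambda\in\Lambda_-$, then $M(\lambda)\le0$, and so $M(\xi)\le\xi-\lambda<0$ for $\xi$ slightly below $\lambda$. These $\xi$ are outside the spectrum. By Theorem \ref{th:integral} the spectrum is a finite union of points and intervals, so $\lambda$ is a band edge of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A tree is bipartite, so its spectrum is symmetric about $0$. Hence $0$ is never a band edge, and $\lambda$ is a band edge exactly when $-\lambda$ is. Every band edge is an algebraic integer by Theorem \ref{th:integral}. Every positive real algebraic integer is a band edge by Theorem \ref{th:realize}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The spectral radius}

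\begin{corollary}\label{cor:radius}
The spectral radius $\rho$ of the universal cover of a finite graph is an algebraic integer, and all its conjugates have modulus less than $3\rho^2$. For any $B$ and $d$, only finitely many such spectral radii are at most $B$ and have degree at most $d$ over $\Q$.
\end{corollary}

\begin{proof}
The cover contains a star with $\Delta$ edges, so $\Delta\le\rho^2$. Apply Theorem \ref{th:integral}. There are only finitely many algebraic integers of bounded degree with bounded conjugates.
\end{proof}

\noindent\textbf{Example}: Let $u_1,\dots,u_k$, $k\geq 2$, be the generators of a free group in its regular representation, and let $a_1,\dots,a_k$ be nonzero integers. Akemann and Ostrand \cite{AO} proved that
\[
\Bigl\|\sum_{j=1}^k a_j(u_j+u_j^{-1})\Bigr\|=\min_{\tau\ge0}\Bigl(2\sum_{j=1}^k\sqrt{\tau^2+a_j^2}-2(k-1)\tau\Bigr).
\]
The operator is a periodic Jacobi matrix on the Cayley tree. By Theorem \ref{th:integral}, this minimum is always an algebraic integer.

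\subsection{Large conjugates}

The spectral radius of a finite graph is at least the modulus of each of its conjugates. This fails for covering trees, and the bounds above have the correct order of growth.

\begin{theorem}\label{th:sharp}
Let $N\to\infty$ with $N\equiv8\pmod{10}$. The tree $S_N$ has maximum degree $N+1$ and spectral radius at most $2\sqrt N$, and its spectral radius has a Galois conjugate of modulus $(1+o(1))N$.
\end{theorem}

\begin{proof}
A tree of maximum degree $N+1$ embeds in the $(N+1)$-regular tree, so $\rho(S_N)\le2\sqrt N$. By (\ref{eq:conic}) and (\ref{eq:closed}), the equation $\alpha=\beta$ reads $q_n(\theta)=0$, where
\begin{align*}
q_n(\theta)&=(\theta^2-1)(n\theta-1)^2-\theta(2-\theta)(2n+1-n\theta^2)\\
&=n(n-1)\theta^4-(n^2-2n-2)\theta^2-2(n+1)\theta-1 .
\end{align*}
This polynomial is negative at $\theta=1$ and positive at $\theta=\sqrt{2+1/n}$. At a root $\theta$ between these values, (\ref{eq:conic}) has a solution with $0<m<1$. Lemma \ref{lem:critical} then gives $\rho(S_N)=\alpha=\beta$, and therefore
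\begin{equation}\label{eq:rho}
\rho(S_N)^2=\alpha\beta=\frac{nN(1+\theta)^2(2-\theta)}{\theta\,(2n+1-n\theta^2)} .
\end{equation}

Since $n\equiv2\pmod5$, we have $q_n\equiv2(\theta^4+\theta^2+2\theta+2)$ modulo $5$. This quartic has no root in $\mathbb F_5$. A factorization $(\theta^2+a\theta+b)(\theta^2-a\theta+c)$ would require $bc=2$, $a(c-b)=2$ and $b+c-a^2=1$. The first two equations give $\{b,c\}=\{1,2\}$ or $\{3,4\}$ with $a^2=4$, and then the third fails. So $q_n$ is irreducible over $\Q$. Evaluating (\ref{eq:rho}) at any root of $q_n$ thus gives a conjugate of $\rho(S_N)^2$.

As $n\to\infty$, $q_n(u/n)\to-(u+1)^2$ locally uniformly in $u$. By Hurwitz's theorem $q_n$ has a root $\theta'=-(1+o(1))/n$. At $\theta'$ the right side of (\ref{eq:rho}) is $-(1+o(1))N^2$.
\end{proof}

\noindent\textbf{Example}: The derivation of (\ref{eq:rho}) holds for every even $N$. For $N=2$ the graph $H_2$ is $K_4$ minus an edge, and $q_1=3\theta^2-4\theta-1$. Taking $\theta=(2+\sqrt7)/3$ in (\ref{eq:rho}) gives $\rho^2=6\theta-3=1+2\sqrt7$, the value quoted in the introduction.

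\section{Some open problems}\label{sec:open}

\begin{itemize}
\item Which algebraic integers are spectral radii of covering trees? The edges built in Theorem \ref{th:realize} generally lie below the top of the spectrum. Corollary \ref{cor:radius} shows that there are further restrictions, and Theorem \ref{th:sharp} shows that the Perron condition is not one of them.
\item What is the least constant $c$ such that all conjugates of all band edges have modulus at most $c\Delta$? Theorems \ref{th:integral} and \ref{th:sharp} give $1\le c\le3$.
\item Let $0<\lambda<\mu$ be algebraic integers. By Theorem \ref{th:realize}, one band can end at $\lambda$ while another begins at $\mu$. Can the whole interval $(\lambda,\mu)$ be kept free of spectrum?
\end{itemize}

\end{document}
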